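\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\def\HH{{\mathcal H}}
\def\ff{{\bf f}}
\def\DD{{\boldsymbol{\Delta}}}

\begin{document}

\begin{center}
{\Large\sc The Hessian of a Hankel section by induction on the order}
\footnotetext{2020 Mathematics Subject Classification. Primary 13C40, 14E05;
Secondary 14M12, 14M15.}
\footnotetext{{\em Key Words and Phrases}: Hankel matrix, coordinate section,
Hessian, polar map, homaloidal polynomial.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Cunha, Mostafazadehfard, Ramos and Simis showed that, in characteristic zero,
the degenerations of the generic Hankel determinant by coordinate sections have
dominant polar map, and that the generic Hankel determinant is not homaloidal.
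Short elementary proofs of both results are given. The first is an induction on
the order of the matrix: as a polynomial in the corner variable, the Hessian has
a leading coefficient which is a nonzero multiple of the preceding Hessian. This
also yields an explicit range of positive characteristics in which the Hessian
is nonzero. The second result is obtained by restricting the polar map to a line.
\end{abstract}

\section*{Introduction}

Let $\HH_m[r]$ be the matrix obtained from the $m\times m$ generic Hankel matrix
by setting its last $r$ variables equal to zero, and let $f$ be its determinant.
The basic theorem on these coordinate sections, due to Cunha, Mostafazadehfard,
Ramos and Simis (\cite[Theorem 3.1]{CMRS}), says that in characteristic zero the
Hessian of $f$ is nonzero for $0\leq r\leq m-2$. Equivalently, the polar map of
$f$ is dominant.

The two ends of this range were known before. The sub-Hankel case $r=m-2$ is due
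to Ciliberto, Russo and Simis (\cite[Theorem 4.4 (iii)]{CRS}), and the generic
case $r=0$ is in the thesis of Mostafazadehfard
(\cite[Proposition 3.3.11]{Maral}). The only proof for all $r$ that we know of is
the one in the Appendix of \cite{CMRS}. It specializes the Hessian matrix to three
variables, finds the shape of the specialized matrix by a case analysis of
cofactors, and then performs a block Laplace expansion. Its authors ask whether
an easier argument exists. The purpose of this note is to supply one.

The contents of the sections are as follows.

Section~\ref{prelim} fixes the notation and records two elementary facts. One is
the classical formula for a bordered Hessian. The other is that removing the first
row and column of $\HH_m[r]$ leaves a copy of $\HH_{m-1}[r]$, which was used in
\cite[Proposition 2.1]{CMRS} to prove that $f$ is irreducible.

Section~\ref{hessian} proves the theorem. The point is that the same passage from
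$m$ to $m-1$ controls the Hessian. Only the variables $x_1$ and $x_2$ are lost,
and they fill just three slots of the matrix. As a result, the top coefficient of
the Hessian with respect to $x_1$ is, up to a constant, the product of two minors
and the smaller Hessian. The induction ends at the sub-Hankel matrix, whose
Hessian matrix is anti-triangular. We include this computation, so that no earlier
result on Hankel matrices is needed. The proof exhibits a coefficient
$\pm2^{m-1}(m-1)(r+1)$ of the Hessian, and so makes explicit the sufficiently
large characteristics allowed in \cite[Section 3]{CMRS}.

Section~\ref{generic} concerns the other main result of that paper
(\cite[Theorem 4.8]{CMRS}), by which $f$ is not homaloidal when $r=0$ and
$m\geq3$. The proof given there goes through an integral extension obtained from
Pl\"ucker relations. The statement also follows from work of Micha{\l}ek,
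Sturmfels, Uhler and Zwiernik, who identify the inverses of Hankel matrices with a
Grassmannian and find the degree of the polar map to be a Catalan number
(\cite[Proposition 7.4]{MSUZ}). Here it comes from inverting a $2\times2$ matrix.
For completeness, we end by deriving the remaining assertions of
\cite[Theorem 4.8]{CMRS}, on the algebra of submaximal minors. That last part uses
the idea of \cite[Section 7]{MSUZ} and standard facts on Grassmannians.

\section{Preliminaries}\label{prelim}

\subsection{Hessians and polar maps}

Unless otherwise stated, $k$ is a field of characteristic zero. For a form
$g\in k[z_1,\ldots,z_s]$ of degree $d\geq2$, write $\nabla g$ for the column of
its partial derivatives, $H(g)$ for the matrix of its second derivatives, and
$h(g)=\det H(g)$ for its {\em Hessian}. The {\em polar map} of $g$ is the rational
self-map of $\mathbb P^{s-1}$ given by $\nabla g$. By the Jacobian criterion, it
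is dominant if and only if $h(g)\neq0$. When it is birational, $g$ is called
{\em homaloidal}.

The following identity is classical.

\begin{Lemma}\label{border}
With this notation,
$$\det\begin{pmatrix}0&(\nabla g)^t\\ \nabla g&H(g)\end{pmatrix}
=-\frac{d}{d-1}\,g\,h(g).$$
\end{Lemma}

\begin{proof}
Let $z$ be the column of the variables. Euler's formula gives
$(\nabla g)^tz=d\,g$ and $H(g)z=(d-1)\nabla g$. Subtract from the first column the
combination of the other columns with coefficients $z_i/(d-1)$. The first column
becomes $(-\frac{d}{d-1}g,0,\ldots,0)^t$.
\end{proof}

\subsection{Hankel sections}

For $0\leq r\leq m-1$, set $n=2m-r-1$ and
$$\HH_m[r]=(x_{i+j-1})_{1\leq i,j\leq m},$$
where $x_1,\ldots,x_n$ are variables and $x_l=0$ for $l>n$. The Hessian of
$\det\HH_m[r]$ is taken with respect to these $n$ variables. The {\em initial
coefficient} of a polynomial will mean the coefficient of its largest monomial in
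the lexicographic order with $x_1>\cdots>x_n$.

\begin{Lemma}\label{corner}
If $m\geq r+2$, removing the first row and column of $\HH_m[r]$ leaves the matrix
$\HH_{m-1}[r]$ in the variables $x_3,\ldots,x_n$. For every $m\geq r+1$, the
polynomial $\det\HH_m[r]$ is nonzero, with initial coefficient $\pm1$.
\end{Lemma}

\begin{proof}
The first assertion holds because the removal shifts all indices by $2$ and
$n-2=2(m-1)-r-1$. If $m=r+1$, the determinant is $\pm x_m^m$. If $m\geq r+2$, it is
linear in $x_1$ and the coefficient of $x_1$ is the determinant of the smaller
matrix. The second assertion follows by induction on $m$.
\end{proof}

\section{The Hessian}\label{hessian}

The main result is the following.

\begin{Theorem}\label{main}
Let $0\leq r\leq m-2$ and $f=\det\HH_m[r]$. Then $h(f)\neq0$, so the polar map of
$f$ is dominant. More precisely, the initial coefficient of
$h(f)\in\mathbb Z[x_1,\ldots,x_n]$ is
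$$\pm\,2^{m-1}(m-1)(r+1).$$
Hence $h(f)\neq0$ over every field in which $2(m-1)(r+1)\neq0$, and in particular
in every characteristic $p>m$.
\end{Theorem}

We fix $r$ and induct on $m$. The next two lemmas are the inductive step and the
initial case.

\subsection{Lowering the order}

\begin{Lemma}\label{step}
Assume that $m\geq r+3$. Let $g\in k[x_3,\ldots,x_n]$ be the minor of $\HH_m[r]$
obtained by removing the first row and column, and $e$ the minor obtained by
removing the first two rows and columns. Then
$$h(f)=\frac{2(m-1)}{m-2}\;e\,g\,h(g)\;x_1^{\,n-3}
+(\text{terms of lower degree in }x_1),$$
where $h(g)$ is taken with respect to $x_3,\ldots,x_n$.
\end{Lemma}

\begin{proof}
The variable $x_1$ occurs only in slot $(1,1)$, and $x_2$ only in slots $(1,2)$
and $(2,1)$. Therefore
$$f=x_1g-x_2^2\,e+x_2u+v,\qquad\text{with } g,e,u,v\in k[x_3,\ldots,x_n].$$
Grouping the variables as $x_1\mid x_2\mid x_3,\ldots,x_n$, one gets
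$$H(f)=\begin{pmatrix}
0&0&(\nabla g)^t\\
0&-2e&*\\
\nabla g&*&x_1H(g)+*
\end{pmatrix},$$
where the starred blocks do not involve $x_1$.

Thus $x_1$ occurs only in the lower right block, which has order $n-2$, and it
occurs there linearly. In a nonzero term of the determinant, the first row uses up
one of the last $n-2$ columns. So at most $n-3$ factors come from the lower right
block, with equality exactly when the second row contributes the entry $-2e$. It
follows that $h(f)$ has degree at most $n-3$ in $x_1$, and that the coefficient of
$x_1^{n-3}$ is
$$-2e\,\det\begin{pmatrix}0&(\nabla g)^t\\ \nabla g&H(g)\end{pmatrix}.$$
Now apply Lemma~\ref{border} with $d=m-1\geq2$.
\end{proof}

\subsection{The sub-Hankel case}

Apart from the value of the constant, the next lemma is
\cite[Theorem 4.4 (iii)]{CRS}.

\begin{Lemma}\label{base}
If $m=r+2$, then $h(f)=\pm\,2^{m-1}(m-1)^2\,x_{m+1}^{(m+1)(m-2)}$.
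\end{Lemma}

\begin{proof}
Here $n=m+1$. Put $y_i=x_{m+1-i}$, so that the variables are $y_0,\ldots,y_m$ and
$y_i=0$ for $i<0$. Reversing the order of the rows gives $f=\pm D_m$, where
$D_l=\det(y_{i-j+1})_{1\leq i,j\leq l}$ and $D_0=1$. This matrix has $y_0$ on the
superdiagonal and zeros above it, so expansion along the first column gives
$D_l=\sum_{i=1}^{l}(-y_0)^{i-1}y_iD_{l-i}$. Iterating, one obtains the classical
expansion
$$D_m=\sum_{s=1}^m\ \sum_{\substack{i_1+\cdots+i_s=m\\ i_1,\ldots,i_s\geq1}}
(-y_0)^{m-s}\,y_{i_1}\cdots y_{i_s}.$$
In every monomial the indices add up to $m$. Hence
$\partial^2D_m/\partial y_i\partial y_j=0$ for $i+j>m$, that is, the Hessian
matrix is anti-triangular. For $i+j=m$ only the terms with $s\leq2$ contribute,
and they give
$$\frac{\partial^2D_m}{\partial y_i\,\partial y_{m-i}}=
\begin{cases}
\pm(m-1)\,y_0^{m-2}&\text{if } i=0\text{ or }i=m,\\
\pm2\,y_0^{m-2}&\text{if } 1\leq i\leq m-1.
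\end{cases}$$
Up to sign, $h(f)$ is the product of these $m+1$ entries.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Work over $\mathbb Q$. The case $m=r+2$ is Lemma~\ref{base}. Let $m\geq r+3$. By
Lemma~\ref{corner}, the minors $g$ and $e$ of Lemma~\ref{step} are
$\det\HH_{m-1}[r]$ and $\det\HH_{m-2}[r]$ in shifted variables, and both have
initial coefficient $\pm1$. By induction, $h(g)$ is nonzero with initial
coefficient $\pm2^{m-2}(m-2)(r+1)$. By Lemma~\ref{step}, $h(f)$ is then nonzero
with initial coefficient
\[\pm\frac{2(m-1)}{m-2}\cdot2^{m-2}(m-2)(r+1)=\pm2^{m-1}(m-1)(r+1).\qedhere\]
\end{proof}

\begin{Remark}
The first case strictly between the generic and the sub-Hankel ones is $m=4$,
$r=1$. There $e=-x_6^2$, $g=-x_3x_6^2+2x_4x_5x_6-x_5^3$ and $h(g)=16x_6^4$. So
$h(f)$ is a cubic in $x_1$ with leading coefficient $-48\,x_6^6\,g$.
\end{Remark}

\section{The generic case}\label{generic}

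From now on $k$ has characteristic zero, $m\geq3$ and $r=0$. Write
$\HH=\HH_m[0]=\sum_{l=1}^{2m-1}x_lE_l$, where $E_l$ has ones on the $l$th
anti-diagonal and zeros elsewhere. Let $A=(A_{i,j})$ be the adjugate of $\HH$,
which is a symmetric matrix. By the chain rule, the partial derivatives of
$f=\det\HH$ are the anti-diagonal sums of $A$:
\begin{equation}\label{sums}
f_l:=\frac{\partial f}{\partial x_l}=\sum_{i+j=l+1}A_{i,j}.
\end{equation}

\subsection{The polar map along a line}

\begin{Theorem}\label{nothomaloidal}
For $m\geq3$, the generic Hankel determinant is not homaloidal.
\end{Theorem}

\begin{proof}
We may assume that $k$ is algebraically closed. For an invertible Hankel matrix
$M$, let $\gamma(M)\in k^{2m-1}$ be the vector of anti-diagonal sums of $M^{-1}$.
By \eqref{sums}, $\gamma=\nabla f/f$. So $\gamma$ is homogeneous of degree $-1$ and
induces the polar map, which is therefore \'etale at $[M]$ whenever the
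differential of $\gamma$ at $M$ is invertible.

Consider the matrices $M_a=E_m+a(E_1+E_{2m-1})$, for $a\in k$. At
$M_0=E_m=E_m^{-1}$, the differential of matrix inversion sends $E_l$ to
$-E_mE_lE_m=-E_{2m-l}$. Hence the differential of $\gamma$ sends $E_l$ to a nonzero
multiple of the $(2m-l)$th coordinate vector, and is invertible. (This is the point
used in \cite[Proposition 3.3.11]{Maral}.) It follows that the polar map is
\'etale at $[M_a]$ for all but finitely many $a$.

The matrix $M_a$ is the direct sum of the block
$\left(\begin{smallmatrix}a&1\\1&a\end{smallmatrix}\right)$, on the indices $1$ and
$m$, and the anti-diagonal permutation matrix of order $m-2$. Inverting the two
blocks gives, for $a\neq0,\pm1$,
$$\gamma(M_a)=\frac{a}{1-a^2}
\Bigl(-1,\,0,\ldots,0,\ \frac ma-(m-2)a,\ 0,\ldots,0,\,-1\Bigr).$$
The expression $m/a-(m-2)a$ is unchanged when $a$ is replaced by
$a'=-m/((m-2)a)$. For general $a$, then, $[M_a]$ and $[M_{a'}]$ are distinct points
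with the same image, and the polar map is \'etale at both. But a birational map is
an open immersion on its \'etale locus, by Zariski's main theorem. So the polar map
is not birational.
\end{proof}

\subsection{The algebra of submaximal minors}

Let $\ff=\{f_1,\ldots,f_{2m-1}\}$ and let $\DD$ be the set of $(m-1)$-minors of
$\HH$. The algebra $k[\DD]$ is graded by giving the minors degree one.

Let $G$ be the coordinate ring of the variety of skew-symmetric
$(m+1)\times(m+1)$ matrices of rank at most $2$, that is, the homogeneous
coordinate ring of the Grassmannian $G(2,m+1)$. We use the standard facts that $G$
is a Gorenstein factorial domain of dimension $2m-1$ (see \cite{BV}), with
$a$-invariant $-(m+1)$ (\cite[Corollary 1.4]{BH}).

The statement below, together with Theorem~\ref{nothomaloidal}, covers
\cite[Theorem 4.8]{CMRS}. The proof combines two known ideas: the inverse of a
Hankel matrix is a B\'ezout matrix (see \cite[Section 7]{MSUZ}), and the Wronskian
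defines a finite map on the Grassmannian (see \cite{Goldberg}). What is needed of
each is verified directly.

\begin{Theorem}\label{minors}
With the above notation:
\begin{enumerate}
\item[{\rm (a)}] $k[\DD]\simeq G$ is a Gorenstein factorial domain of regularity
$m-2$.
\item[{\rm (b)}] $k[\ff]$ is a Noether normalization of $k[\DD]$.
\item[{\rm (c)}] In $k[x_1,\ldots,x_{2m-1}]$, the ideal $J=(\ff)$ is a reduction of
$I=(\DD)$, with reduction number $m-2$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Set $A_{i,j}=0$ when an index lies outside $\{1,\ldots,m\}$, and define a
skew-symmetric matrix $\Omega=(\omega_{i,j})$ of order $m+1$ by
$\omega_{i,j}=A_{i-1,j}-A_{i,j-1}$. Equivalently,
\begin{equation}\label{bezout}
\sum_{i,j}\omega_{i,j}\,s^{i-1}t^{j-1}=(s-t)\sum_{i,j}A_{i,j}\,s^{i-1}t^{j-1}.
\end{equation}
Since $A_{i,j}=A_{i-1,j+1}-\omega_{i,j+1}$, the entries of $\Omega$ and of $A$ have
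the same $k$-linear span. For $1\leq l\leq m-1$ and all $j$, the identity
$\HH A=f\cdot{\rm Id}$ gives
$$\sum_{i=1}^{m+1}x_{l+i-1}\,\omega_{i,j}=f\,(\delta_{l+1,j}-\delta_{l,j-1})=0.$$
The $(m-1)\times(m+1)$ matrix $(x_{l+i-1})$ has rank $m-1$, as it contains $m-1$
rows of $\HH$. Hence $\Omega$ has rank at most $2$, and its entries define a graded
surjection $G\to k[\DD]$. By Theorem~\ref{main}, $k[\DD]$ contains the $2m-1$
algebraically independent elements $\ff$. Since $G$ is a domain of dimension
$2m-1$, the surjection is an isomorphism.

Differentiate \eqref{bezout} with respect to $s$ and put $s=t$. By \eqref{sums},
$$\sum_lf_l\,t^{l-1}=\sum_{i,j}(i-1)\,\omega_{i,j}\,t^{i+j-3},$$
which expresses the $f_l$ as linear forms of $G$. Over the algebraic closure of
$k$, a skew-symmetric matrix of rank $2$ has entries $p_iq_j-p_jq_i$, where
$p=\sum p_it^{i-1}$ and $q=\sum q_it^{i-1}$ are linearly independent. At such a
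matrix the right side equals $p'q-pq'=q^2(p/q)'$, which is nonzero. So the $f_l$
have no common zero on the Grassmannian and form a homogeneous system of parameters
of $G$. This proves (b).

As $G$ is Cohen--Macaulay, its regularity is the top degree of $G/\ff G$, namely
$-(m+1)+(2m-1)=m-2$. This completes (a). Finally, $I^{j+1}$ and $JI^j$ are
generated by the spaces $G_{j+1}$ and $\sum_lf_lG_j$, which consist of forms of one
and the same degree. So $I^{j+1}=JI^j$ if and only if $(G/\ff G)_{j+1}=0$, that is,
if and only if $j\geq m-2$. This proves (c).
\end{proof}

\begin{thebibliography}{9}

\bibitem{BH} W. Bruns and J. Herzog, On the computation of $a$-invariants,
Manuscripta Math. {\bf 77} (1992), 201--213.

\bibitem{BV} W. Bruns and U. Vetter, {\em Determinantal Rings}, Lecture Notes in
Mathematics {\bf 1327}, Springer, 1988.

\bibitem{CRS} C. Ciliberto, F. Russo and A. Simis, Homaloidal hypersurfaces and
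hypersurfaces with vanishing Hessian, Adv. Math. {\bf 218} (2008), 1759--1805.

\bibitem{CMRS} R. Cunha, M. Mostafazadehfard, Z. Ramos and A. Simis, Coordinate
sections of generic Hankel matrices, arXiv:2005.02909 (2020).

\bibitem{Goldberg} L. R. Goldberg, Catalan numbers and branched coverings by the
Riemann sphere, Adv. Math. {\bf 85} (1991), 129--144.

\bibitem{MSUZ} M. Micha{\l}ek, B. Sturmfels, C. Uhler and P. Zwiernik, Exponential
varieties, Proc. London Math. Soc. {\bf 112} (2016), 27--56; arXiv:1412.6185.

\bibitem{Maral} M. Mostafazadehfard, {\em Hankel and sub-Hankel determinants: a
detailed study of their polar ideals}, PhD thesis, Universidade Federal de
Pernambuco, 2014.

\end{thebibliography}

\end{document}
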